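# On the Efficiency of Fair and Unfair Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gains-from-trade that a privately informed buyer and seller can realize on their own, by exchanging price offers, with no mediator and no commitment. We show that the answer is governed by the fairness of the bargaining protocol. In Rubinstein's symmetric game, for every pair of finitely supported priors, sufficiently patient traders have a perfect Bayesian equilibrium that obtains a constant fraction of the first-best gains. When the weaker trader has bargaining power $\theta$, the worst-case fraction obtained by the best equilibrium is $(1+o(1))/\ln(1/\theta)$ as $\theta\to0$. When one trader makes all the offers, the worst-case fraction is zero. The negative results cover all perfect Bayesian equilibria, with no stationarity assumption or belief refinement, and hold against the second-best benchmark. Finally, no fixed discount factor gives a positive guarantee, even with a zero-value seller.

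## 1 Introduction

The theory of *bilateral trade* asks how much of the surplus from an exchange survives when both parties have private information. Myerson and Satterthwaite (1983) showed that some of the gains-from-trade (GFT) must be lost. The size of the loss is now well understood. A truthful mechanism can always obtain half of the first-best GFT (Liu, Qin, Ren and Wang, 2026). A constant fraction remains available if the mechanism must also be fair in the sense of Kalai and Smorodinsky, or *KS-fair* (Babaioff, Feng and Manaker Morag, 2025).

These guarantees rely on commitment. The KS-fair mechanism of Babaioff et al. flips a biased coin and lets the winner make a take-it-or-leave-it offer. If the offer is refused, the traders must walk away, although a different price might benefit both. Traders who negotiate on their own can always make another offer, and anticipating this changes how they answer the first one.

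The standard model of such a negotiation is the alternating-offers game of Rubinstein (1982). As an example, take a zero-value seller and a buyer whose value is known to be $1$. Patient traders agree at once on a price close to $\beta$, where the *bargaining power* $\beta\in(0,1)$ is determined by the timing of the offers. This limiting outcome is KS-fair exactly when $\beta=1/2$, but it is efficient for every $\beta$. With full information, then, the fairness of the protocol affects only the division of the gains.

With private information on both sides, efficiency has been understood only for special distributions or special classes of equilibria. We ask:

> *Can traders obtain a constant fraction of the first-best GFT by bargaining, whatever their distributions are?*

Since an unfair protocol costs nothing under full information, we also ask:

> *How does the attainable fraction depend on the balance of bargaining power?*

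### 1.1 Our Contributions

We allow arbitrary independent priors with finite supports. We evaluate a protocol by the discounted GFT of its best perfect Bayesian equilibrium (PBE) as the discount factor tends to one.

**A fair protocol is approximately efficient.**

**Informal Theorem 1** (Theorem 4.1). *For every instance, patient traders in the symmetric alternating-offers game have a PBE that obtains at least $1/8-o(1)$ of the Second-Best Benchmark and at least $1/(4e)-o(1)$ of the First-Best Benchmark.*

The equilibrium uses only price offers and responses. It needs no public randomization.

**The cost of unequal power.** Our main result determines how this guarantee deteriorates, including the leading constant.

**Informal Theorem 2** (Theorem 3.1). *Let $\theta=\min\{\beta,1-\beta\}$. The worst-case fraction of either benchmark obtained by the best PBE is $\Theta(1/\log(1/\theta))$. As $\theta\to0$ it equals*
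$$\frac{1+o(1)}{\ln(1/\theta)}.$$

Thus the weaker trader needs some power for any guarantee to hold, but the guarantee declines only logarithmically as that power vanishes.

**A no-trade theorem for all equilibria.** The extreme case is the much-studied game in which the seller makes every offer.

**Informal Theorem 3** (Theorem 5.3). *For every $\varepsilon>0$ there is an instance in which, for all discount factors close to one, every PBE of the seller-offer game obtains at most an $\varepsilon$ fraction of the GFT of a single fixed price.*

**Patience must depend on the instance.** For every fixed discount factor and bargaining power, there are zero-value seller instances in which every PBE loses almost all of the GFT (Theorem 6.1).

We do not determine the best constant for the symmetric game, and our positive results are proved only for finite supports.

### 1.2 Our Techniques

The positive results use a classical punishment. A seller who deviates is believed to have the lowest cost, and Coasian forces then drive the price down. This punishment leaves her a $\beta$ fraction of the lowest value that the buyer might still have. A trader who reveals too much can therefore be exploited. We avoid this by letting the highest-cost seller, who earns nothing, occasionally imitate the messages of other types.

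A second difficulty is that a low-cost seller cannot be stopped from eventually selling cheaply. Buyers who expect this refuse high prices, so she must be paid to separate from the other sellers. When $\beta$ is close to one, she will tolerate only a very short delay before her final offer. That delay supports a slightly higher price just before it. The extra profit supports a longer delay before that, and so on. Compounding the effect from $\theta$ up to a constant produces the factor $\ln(1/\theta)$.

The negative result shows that no equilibrium compounds faster. We examine the low-cost seller's option to concede at a sequence of stopping times defined by the posterior belief. Together these constraints give a Grönwall-type inequality that allows arbitrary randomization and signaling.

### 1.3 Related Work

**GFT approximation by mechanisms.** Brustle, Cai, Wu and Zhao (2017) showed that the Random Offer Mechanism obtains half of the second best. Deng, Mao, Sivan and Wang (2022) gave the first constant approximation to the first best, and Bei, Wu and Zhou (2026) improved the guarantee of that mechanism to $1/e$. The optimal constant over all mechanisms is $1/2$ (Liu et al., 2026), also in multidimensional markets (Bergemann, Cai, Wang, Wu and Xu, 2026). Babaioff et al. (2025) and Babaioff, Chen, Chen and Feng (2026) study cooperative bargaining solutions over mechanisms. All of these works assume commitment.

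**Bargaining with two-sided private information.** The closest works are by Ausubel and Deneckere. Their 1993 paper shows, under a monotone hazard rate condition, that games with one-sided offers approximate a range of ex ante efficient mechanisms. Their 1992 paper proves a no-trade theorem for equilibria in which the lowest-cost seller's first offer approaches her cost, and also constructs comparatively efficient equilibria. Our instances have no efficient equilibrium to select. Cramton (1984, 1992), Chatterjee and Samuelson (1987) and Cho (1990) analyze particular equilibria or classes of equilibria. See Ausubel, Cramton and Deneckere (2002) for a survey.

**Tools that we build on.** The skimming property and Coasian equilibria appear in Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986). Supporting a price path by a Coasian threat is due to Ausubel and Deneckere (1989), and optimistic beliefs after deviations go back to Rubinstein (1985). Lemma 2.3 adapts the price bounds of Grossman and Perry (1986). Lemma 5.2 applies the quantile-contraction method of Bei, Wu and Zhou (2026) with different scales.

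## 2 Preliminaries

### 2.1 Bilateral Trade Model

A seller (she) has a private cost $c\sim G$ for one item, and a buyer (he) has an independent private value $v\sim F$. The supports $C$ and $V$ are finite. Write $q(p)=\Pr[v\ge p]$.

The First-Best Benchmark is $\mathrm{OPT}_{\rm FB}=\mathbb E[(v-c)^+]$, which we assume is positive. The Second-Best Benchmark $\mathrm{OPT}_{\rm SB}$ is the largest GFT of a Bayesian incentive compatible, interim individually rational mechanism with no expected deficit. The traders' ideal utilities are
$$\Pi^*=\mathbb E_c\big[\max_p q(p)(p-c)\big],\qquad U^*=\mathbb E_v\big[\max_p \Pr[c\le p](v-p)\big].$$

**Lemma 2.1** (Brustle et al., 2017; Bei, Wu and Zhou, 2026). *For every instance, $\mathrm{OPT}_{\rm SB}\le\Pi^*+U^*$ and $\mathrm{OPT}_{\rm FB}\le\frac e2(\Pi^*+U^*)$.*

**The bargaining game.** Fix $\beta,\delta\in(0,1)$. The traders alternately offer prices from a compact interval that contains $V\cup C$ in its interior. Either trader may move first. Acceptance of $p$ ends the game with payoffs $v-p$ and $p-c$, multiplied by the current discount. Perpetual disagreement pays zero.

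Each rejected offer of the seller multiplies the discount by $\delta_S=\delta^\beta$. Each rejected offer of the buyer multiplies it by $\delta_B=\delta^{1-\beta}$. Put
$$s=\frac{1-\delta_S}{1-\delta},\qquad\text{so that } s\to\beta\text{ as }\delta\to1.$$
With full information, the seller offers $c+s(v-c)$ and the buyer offers $c+\delta_Bs(v-c)$ (Rubinstein, 1982). The *seller-offer game* omits the buyer's offers and has $\delta_S=\delta$ and $\delta_B=s=1$.

In a PBE, every type acts optimally after every history. Beliefs are public and are supported in $V$ and $C$. They follow Bayes' rule whenever it applies, and a trader's action changes only the belief about that trader. The GFT of a PBE is the sum of the two expected discounted payoffs. The *discounted trade probability* is the expected discount at the time of trade, counted as zero if there is no trade.

### 2.2 Necessary Bargaining Notations and Concepts

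We normalize $\min C=0$ and $\max V=1$. A type is *idle* if $v\le0$ or $c\ge1$, and *active* otherwise. Let $a$ be the lowest active value and $h$ the highest active cost.

The reflection $(v,c,p,\beta)\mapsto(1-c,1-v,1-p,1-\beta)$ exchanges the two traders. Each statement about one trader therefore has a mirror image.

Seller offers above $\max(V\cup C)$ and buyer offers below $\min(V\cup C)$ are never accepted. For each trader we call one such offer a *pass*, and use the others as *messages*.

**Lemma 2.2** (Skimming). *In a PBE, if a buyer type accepts an offer with positive probability, then every higher value accepts it surely. In the alternating-offers game the same holds for sellers and lower costs.*

*Proof.* Raising the value by $d>0$ raises the payoff from accepting by $d$, and the payoff from rejecting by at most $\delta_Sd<d$. The seller's case is symmetric. ∎

**Lemma 2.3** (Price bounds). *Suppose there are no idle types. In every PBE and after every history, a buyer of value $v$ accepts every offer below $\max\{sa,(1-\delta_S)v\}$. All equilibrium trades have prices in $[0,1]$.*

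*Proof.* Let $x\le a$ be the largest number such that all buyer types always accept all offers below $x$. No seller offers less than $x$, and none accepts less than $c+\delta_B(x-c)^+\ge\delta_Bx$. A buyer who rejects an offer therefore gets at most $\delta_S(v-\delta_Bx)$. Hence he accepts every offer below $(1-\delta_S)v+\delta x$.

It follows that $x\ge\min\{a,(1-\delta_S)a+\delta x\}$, and so $x\ge sa$. This proves the first claim and the lower bound on prices. The upper bound is symmetric, and is immediate in the seller-offer game. ∎

## 3 The Efficiency of a Bargaining Protocol

Define the *guarantee* of bargaining power $\beta$ by
$$\rho(\beta)=\inf_{(F,G)}\ \liminf_{\delta\to1}\ \sup_{\rm PBE}\ \frac{\mathrm{GFT}}{\mathrm{OPT}_{\rm FB}}.$$

**Theorem 3.1.** *Let $\theta=\min\{\beta,1-\beta\}$. Then $\rho(\beta)=\Theta(1/\log(1/\theta))$ uniformly over $\beta\in(0,1)$, and $\rho(\beta)\ln(1/\theta)\to1$ as $\theta\to0$. Both statements remain true with $\limsup$ in place of $\liminf$, or with $\mathrm{OPT}_{\rm SB}$ in place of $\mathrm{OPT}_{\rm FB}$.*

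The proof is completed at the end of Section 5. In this section we develop the framework used for the positive results.

### 3.1 From Scripts to Equilibria

A *script* prescribes finitely many possible moves for each type, with their probabilities, for finitely many periods. Afterward both traders pass and reject forever. Beliefs along the script follow Bayes' rule.

A trader *leaves* the script by making an offer or a rejection that has probability zero under the current belief. The following lemma, proved in Appendix A, says what happens next.

**Lemma 3.2** (Punishment). *Fix $\beta$ and a belief $F'$ about the buyer. Let $v'$ be the lowest active value in its support, if there is one. For $\delta$ close to one, consider the game in which the seller proposes next and is believed to have cost $0$. It has a PBE in which, whatever the seller does, no active type in the support of $F'$ trades at a price above $\beta v'+o(1)$, and no idle type trades at a positive price.*

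We use this equilibrium, or its mirror image, against the first trader to leave. Let $c'$ be the highest active cost in the current posterior. Conditional on facing an active type, leaving is then worth at most
$$(\beta v'-c+o(1))^+\ \text{ to a seller},\qquad \big(v-c'-\beta(1-c')+o(1)\big)^+\ \text{ to a buyer}.\tag{1}$$
Two special cases are used repeatedly.

- **(S)** If $a$ has positive posterior probability, leaving is worth $0$ to costs $c\ge a$, and at most $\beta(a-c)+o(1)$ to costs $c<a$.
- **(B)** If $h$ has positive posterior probability, leaving is worth $0$ to values $v\le h$, and at most $(1-\beta)(v-h)+o(1)$ to values $v>h$.

A *plan* for a type consists of scripted moves, possibly those of other types, together with a decision about whether and where to leave.

**Lemma 3.3.** *If the scripted behavior of every type is an optimal plan at the start of the game, then the script is the outcome of a PBE.*

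*Proof.* After a trader leaves, use Lemma 3.2. A plan that is optimal at the start is optimal at every history that it reaches with positive probability. At a scripted history where a type has posterior probability zero, assign that type a best response. This does not change the opponent's problem.

Such best responses exist. There are finitely many scripted choices, best responses exist in the punishment, and in the final passing phase it is optimal to leave at the first turn or never. In all our scripts, the prescribed offers lie outside the range of prices accepted in the punishment, so a trader who leaves loses nothing by avoiding them. ∎

**Conventions.** To *wait until discount $b$* means to pass until one's first turn at which the discount is at most $b$. We state payoffs in the limit $\delta\to1$. Our scripts have finitely many possible posteriors, independent of $\delta$, and the bounds (1) are largest at the start of each wait. Strict inequalities between limiting payoffs therefore hold for all $\delta$ close to one. Every indifference that we need is imposed exactly.

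### 3.2 Two Simplifications

**Removing idle types.** Let each trader use the first turn to announce whether he or she is idle. If either is, both pass forever. Otherwise they follow a script for the priors conditioned on being active.

Idle types cannot gain by lying, since they are never offered a profitable price. By (1), an active type who claims to be idle, or who leaves during this opening, gets at most the bound for leaving at the start of the script. In each script below, that bound is zero or strictly below the type's payoff.

In the limit, the GFT, $\Pi^*$, $U^*$ and $\mathrm{OPT}_{\rm FB}$ are all multiplied by the probability that both traders are active. We may thus assume that there are no idle types.

**Supports that do not overlap.** Suppose $h\le a$. If $h=0$ and $a=1$, let the active types play the full-information equilibrium from the first period, with no opening. Idle types pass, and any other offer is attributed to the active type.

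Otherwise $\beta a<h+\beta(1-h)$, and some $p\in[h,a]$ lies strictly between these two numbers. The script in which every seller offers $p$ and every buyer accepts is optimal by (1). In both cases the GFT tends to $\mathrm{OPT}_{\rm FB}$.

In the positive results we may therefore assume $0<a<h<1$.

## 4 GFT Approximation under Balanced Bargaining Power

**Theorem 4.1.** *For every instance and every $\beta\in(0,1)$,*
$$\liminf_{\delta\to1}\ \sup_{\rm PBE}\ \mathrm{GFT}\ \ge\ \max\{(1-\beta)^2\,\Pi^*,\ \beta^2\,U^*\}.$$
*For $\beta=1/2$, this is at least $\mathrm{OPT}_{\rm SB}/8$ and at least $\mathrm{OPT}_{\rm FB}/(4e)$.*

The second sentence follows from the first and Lemma 2.1. We first develop two building blocks, which are also used in Section 5.

### 4.1 Building Blocks

Fix a small $\gamma>0$ and put $b'=1-\beta+\gamma/2$. Let $\mathcal P_0=\{h\}\cup\{p\in V:p<h\}$. For $p\in\mathcal P_0$, let $v_p$ be the least value that is at least $p$.

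**Definition** (Buyer-led deal). Let $p\in\mathcal P_0$ and $u\in[0,1)$, and suppose that $r=(1-u)p+ua$ satisfies $\beta v_p<r<h$. The deal $B(p,u)$ proceeds as follows.

1. The seller sends a message naming the deal. Type $h$ also sends it, with small positive probability.
2. Buyers with $v\ge p$ offer $r$. The others pass. If $u>0$, they wait until the discount has fallen by the factor $u$ and then offer $a$.
3. Senders other than $h$ accept these offers, and type $h$ rejects them.
4. After rejecting $r$, type $h$ waits until the discount has fallen by the factor $b'$ and offers $h$. Buyers with $v\ge h$ accept.

For fixed $\delta$, we compute $r$ from the actual discount of the wait in step 2. Then $v-r\ge u(v-a)$ holds exactly when $v\ge p$.

**Lemma 4.2.** *In $B(p,u)$, the script is optimal for the buyer and for type $h$, who earns zero. A seller of cost $c$ who accepts the scripted offers earns*
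$$(1-u)q(p)(p-c)+u(a-c).\tag{2}$$
*If she instead rejects $r$, her expected payoff from the buyers who offer it is at most the larger of $q(p)(\beta v_p-c)^+$ and*
$$E_p(c)=b'\big[q(h)(h-c)+(q(p)-q(h))(\beta p-c)^+\big].\tag{3}$$

*Proof.* Type $h$ stays in the posterior throughout, so (B) applies. A buyer with $v\le h$ gains nothing from leaving or from type $h$. He simply compares $v-r$ with $u(v-a)$. A buyer with $v>h$ gets $v-r\ge u(v-a)$ from the other senders and $b'(v-h)$ from type $h$. Both payoffs exceed the value of leaving.

Formula (2) equals $q(p)(r-c)+(1-q(p))u(a-c)$. After the offer $r$, the lowest value in the posterior is $v_p$. A seller who rejects can leave without offering $h$, which gives the first bound. She can also wait, offer $h$, and leave if it is refused, which gives (3). No price available to her exceeds $h$, so type $h$ cannot earn more than zero. ∎

Fix a set $\mathcal P$ with $h\in\mathcal P\subseteq\mathcal P_0$, and write
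$$\pi(c)=\max_{p\in\mathcal P}q(p)(p-c).$$
Note that $\pi(c)>0$ for $c<h$.

**Definition** (Late market). Let $1-\beta+\gamma\le b<1$. Sellers with $c\ge a$ wait until discount $b$. Each type $c<h$ then takes her best option, according to its exact scripted payoff, among the following:

- offering $h$, which values $v\ge h$ accept;
- starting $B(p,0)$ for some $p\in\mathcal P\setminus\{h\}$.

Type $h$ waits and offers $h$ with probability at least $1-\gamma/2$. She spreads probability $\gamma/2$ evenly over the buyer-led deals that other types use anywhere in the script, if there are any. Options that nobody uses are deleted, here and below.

**Lemma 4.3.** *For small $\gamma$, the late market has the following properties.*

1. *The script is optimal for the buyer. A value $v>h$ earns at least $b'(v-h)$ against each cost $c\ge a$.*
2. *For $a\le c<h$, the scripted plan is the best plan that begins with a pass, and it earns $b\pi(c)$.*
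3. *For $c<a$, a plan that begins with a pass or by leaving earns at most $\max\{\beta(a-c),\ b\pi(c)+b\beta(a-c)\}$.*

*Proof.* Against each cost, a value $v>h$ trades at a price at most $h$ with discounted probability at least $b(1-\gamma/2)\ge b'$. Part 1 follows from (B) and Lemma 4.2.

Next consider the seller once the wait is over. From the buyers above her threshold, the best scripted option earns $\pi(c)$. By Lemma 4.2, rejecting an offer earns at most $\max\{\beta,\,b'(1+\beta)\}\,\pi(c)$. This is strictly less for small $\gamma$, because $(1-\beta)(1+\beta)<1$. Fact (S) bounds both her payoff from the remaining buyers and her payoff from leaving during the wait. Parts 2 and 3 follow. ∎

### 4.2 Proof of Theorem 4.1

By symmetry it suffices to obtain $(1-\beta)^2\Pi^*$. Use the late market with $b=1-\beta+\gamma$ and
$$\mathcal P=\{h\}\cup\{p\in V:\ p<h,\ \ (1-\beta)\,p\,q(p)\ge h\,q(h)\}.$$
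This choice ensures that
$$E_p(c)\le b'\pi(c)\quad\text{for all }p\in\mathcal P.\tag{4}$$
If $p=h$ or $c\ge\beta p$, the second term of (3) vanishes. Otherwise its bracket is at most $(1-\beta)p\,q(p)+q(p)(\beta p-c)=q(p)(p-c)$.

**Step 1: Early options.** Put $u=\beta+\gamma$. For each $p\in\mathcal P$ we provide an option at the start of the script, with first price $r=(1-u)p+ua$.

- If $p=a$ or $(1-\beta)p+\beta a>\beta$, the option is $B(p,u)$. Its requirement $\beta v_p<r<h$ holds for small $\gamma$.
- Otherwise $r<\beta$, and the seller offers $r$ herself. Values $v\ge p$ accept. The others wait until discount $u$ and offer $a$, which she accepts.

In the second case, (1) shows that a buyer who leaves faces prices of at least $\beta>r$. So the buyer's script is optimal in both cases.

Each cost $c<a$ takes her best early option. In both cases the payoff is (2), so she earns
$$(1-u)\pi(c)+u(a-c).\tag{5}$$

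**Step 2: Sellers with $c<a$.** Within an early option, waiting for the offer $a$ and accepting it beats leaving, by (S) and $u>\beta$. In a buyer-led deal, accepting $r$ beats leaving because $r>\beta v_p$. By (4) and Lemma 4.3, every remaining plan earns at most one of
$$b'\pi(c)+(1-q(h))u(a-c),\qquad \beta(a-c),\qquad b\pi(c)+b\beta(a-c).$$
At $\gamma=0$, all three are strictly below (5). The same therefore holds for small $\gamma$.

**Step 3: Sellers with $c\ge a$.** In an early option such a seller earns nothing from values below $p$. From the other values she earns at most $\max\{1-u,b'\}\pi(c)$, by Lemma 4.2 and (4). For $c<h$ this is strictly below $b\pi(c)$. Type $h$ cannot earn more than zero. By Lemma 3.3, the script is a PBE outcome.

**Step 4: The GFT.** Each seller earns at least $(1-\beta-\gamma)\pi(c)$. The buyer earns at least $(1-\beta)S$, where $S=\mathbb E[(v-h)^+]$.

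For a price $p\ge h$ we have
$$q(p)(p-c)\le S+q(h)(h-c).\tag{6}$$
For $p\in\mathcal P_0\setminus\mathcal P$ with $p>c$,
$$(1-\beta)q(p)(p-c)\le h\,q(h)(1-c/p)\le q(h)(h-c).$$
Hence $S+\mathbb E[\pi(c)]\ge(1-\beta)\Pi^*$. Letting $\gamma\to0$ completes the proof. ∎

## 5 GFT Approximation under Unbalanced Bargaining Power

By symmetry we take $\beta\ge1/2$, so that $\theta=1-\beta$. Write $\Lambda=\ln(1/\theta)$. Theorem 4.1 already secures almost all of $U^*$ when $\theta$ is small. The question is how much of $\Pi^*$, the ideal utility of the *stronger* trader, can be realized.

### 5.1 GFT Approximation by a Price Ladder

**Theorem 5.1.** *For every $\varepsilon\in(0,1/10]$ there is $\theta_0>0$ such that, for all $\theta\le\theta_0$ and every instance,*
$$\liminf_{\delta\to1}\ \sup_{\rm PBE}\ \mathrm{GFT}\ \ge\ \frac{1-6\varepsilon}{\Lambda+\varepsilon}\,\Pi^*.$$

**Proof overview.** We keep the late market but open it at a discount of about $1/\Lambda$. Sellers with $c<a$ choose between selling at once for $a$ and descending a ladder of prices that ends at $a$. An initial wait ensures that the ladder attracts only sellers who are willing to finish it.

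*Proof.* Put $n=\lceil\Lambda/\varepsilon\rceil$ and $b_0=(1-6\varepsilon)/(n\varepsilon)$. Choose $\theta_0$ so that $2\theta<b_0\le\varepsilon^3$ for all $\theta\le\theta_0$. Use the late market with $\mathcal P=\mathcal P_0$ and $b=b_0+\gamma$.

Let $p^*\in\mathcal P_0$ attain $\pi(a)$. Write $\Delta=p^*-a>0$ and $Q=q(p^*)<1$, so that $\pi(a)=Q\Delta$.

**Step 1: The ladder.** Its prices are
$$p_k=a+\varepsilon(1-\varepsilon)^k\Delta\quad(0\le k\le n),\qquad p_{n+1}=a.$$
Buyers accept in decreasing order of value, randomizing at atoms. Mass $m_0=\varepsilon Q$ accepts $p_0$. For $1\le k\le n$, mass $m_k=(1-\varepsilon)Q/n$ accepts $p_k$. The remaining mass $m_{n+1}=1-Q$ accepts $a$.

For $k\le n$, let $w_k\ge p^*$ be the lowest value that accepts $p_k$. The relative discounts $X_k$ of the offers are defined by $X_0=1$ and
$$X_k(w_k-p_k)=X_{k+1}(w_k-p_{k+1}).\tag{7}$$
For fixed $\delta$, round the waits and recompute the prices backward from $a$ so that (7) holds exactly. The change vanishes as $\delta\to1$.

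By (7), $1-X_{k+1}/X_k\le(p_k-p_{k+1})/((1-\varepsilon)\Delta)$. Summing these bounds gives
$$X_{n+1}/X_k\ge1-e_k,\qquad\text{where } e_k=\varepsilon(1-\varepsilon)^{k-1}\le2\varepsilon.\tag{8}$$
Also $e_n\le2\varepsilon\theta<\theta$. Define
$$M=\sum_kX_km_k(p_k-a)\in[\varepsilon^2\pi(a),\ \varepsilon\pi(a)],\qquad Y=\sum_kX_km_k\in[1-2\varepsilon,\ 1].$$

A seller who takes the ladder announces it by a message. She then waits until discount
$$\kappa=b_0\pi(a)/M\in[b_0/\varepsilon,\ \varepsilon]$$
before offering $p_0$. Completing the ladder earns
$$b_0\pi(a)+\kappa Y(a-c),\qquad\text{where }\kappa Y\ge8b_0.\tag{9}$$
Each cost $c<a$ takes the better of the ladder and the immediate deal $B(a,0)$, which earns $a-c$.

**Step 2: Sellers who start the ladder finish it.** Call a cost $c<a$ *eligible* if
$$a-c\le\frac{(1-5\varepsilon)\pi(a)}{n\varepsilon}.$$
By (S), any plan that starts the ladder earns at most $b_0\pi(a)+\varepsilon(a-c)$. Since $(1-\varepsilon)(1-5\varepsilon)>1-6\varepsilon$, this is strictly less than $a-c$ for an ineligible type.

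Now let $c$ be eligible. Suppose $p_k$ has just been rejected, where $k\le n$, and let $z\in(0,1]$ be the remaining mass of buyers. Measured from that moment, leaving earns at most $z(1-\theta)(a-c)$. By (8), finishing earns at least
$$(1-e_k)\Big[z(a-c)+\sum_{j=k+1}^n m_j(p_j-a)\Big].$$
The sum equals $(1-\varepsilon)^3\pi(a)(e_k-e_n)/(n\varepsilon)$. Since $(1-2\varepsilon)(1-\varepsilon)^3\ge1-5\varepsilon$, finishing beats leaving by at least
$$z(a-c)(\theta-e_n)+(e_k-e_n)\Big[\frac{(1-5\varepsilon)\pi(a)}{n\varepsilon}-(a-c)\Big]>0.$$
Leaving before the offer $p_0$ is strictly worse than the immediate deal.

**Step 3: The two groups of sellers separate.** For $c<a$ we have $\pi(c)\le\pi(a)+(a-c)$. By Lemmas 4.2 and 4.3, each plan not yet considered earns at most
$$\max\{\beta(a-c),\ b\pi(a)+2b(a-c)\}.$$
The first term is strictly below $a-c$. The second is strictly below (9) for small $\gamma$.

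For $c\ge a$, the inequality $p_k-a\le\Delta$ gives $(p_k-c)^+\le(p_k-a)(p^*-c)^+/\Delta$. So any plan that starts the ladder earns at most
$$\kappa M(p^*-c)^+/\Delta=b_0Q(p^*-c)^+\le b_0\pi(c).$$
A plan that starts the immediate deal earns at most $b'\pi(c)$. Both bounds are strictly below $b\pi(c)$ for $c<h$, and both are zero for $c=h$.

**Step 4: The buyer follows the ladder.** By (7), accepting $p_k$ rather than $p_{k+1}$ changes his payoff by $\kappa(X_k-X_{k+1})(v-w_k)$. The $w_k$ are nonincreasing, so he accepts at an optimal stage.

Every seller on the ladder is eligible, which implies $a-c\le1-a$ and hence $1-c\le2(1-a)$. By (1), a buyer who leaves faces prices of at least $\bar p=1-2\theta(1-a)$. Since $\kappa(1-\varepsilon)\ge b_0>2\theta$, the inequality
$$\kappa(v-p_0)>v-\bar p$$
holds at $v=1$, and therefore at every $v\le1$. Leaving is thus worthless or strictly worse than accepting $p_0$. Lemma 3.3 now gives a PBE.

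**Step 5: The GFT.** By (9) and Lemma 4.3, each seller earns at least $b_0\pi(c)$. Against each cost, a value $v>h$ trades at a price at most $h$ with discounted probability at least $b_0$. By (6), the GFT is at least $b_0(\mathbb E[\pi(c)]+S)\ge b_0\Pi^*$. Finally, $n\varepsilon\le\Lambda+\varepsilon$. ∎

To obtain the sharp constant against the first best, we need an asymmetric version of Lemma 2.1.

**Lemma 5.2.** *For every instance and every $\mu\in(0,1)$,*
$$\mathrm{OPT}_{\rm FB}\le\frac{\ln(1/(1-\mu))}{\mu}\,\Pi^*+\frac{\ln(1/\mu)}{1-\mu}\,U^*.$$

*Proof.* Let $v(x)$ be the nonincreasing quantile function of $F$, and $c(y)$ the nondecreasing quantile function of $G$. Let $\mathcal D=\{(x,y)\in[0,1]^2:v(x)\ge c(y)\}$, and let $L(y)$ be the length of its section at $y$. Define
$$f(\sigma)=\iint_{\mathcal D}v(\sigma x)\,dx\,dy,\qquad g(\tau)=\iint_{\mathcal D}c(\tau y)\,dx\,dy.$$
Then $\mathrm{OPT}_{\rm FB}=f(1)-g(1)$. The function $\sigma f(\sigma)$ is Lipschitz, with derivative $\int_0^1L(y)\,v(\sigma L(y))\,dy$ almost everywhere.

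A seller of rank $\tau y$ can sell to mass $\sigma L(y)$ at the price $v(\sigma L(y))$. Integrating over $y$, and arguing symmetrically for the buyer, gives
$$\sigma\tau\big[(\sigma f(\sigma))'-g(\tau)\big]\le\Pi^*,\qquad \sigma\tau\big[f(\sigma)-(\tau g(\tau))'\big]\le U^*.$$
Divide both inequalities by $\sigma\tau$. Integrate the first over $\sigma\in[1-\mu,1]$ with $\tau=\mu$, and the second over $\tau\in[\mu,1]$ with $\sigma=1-\mu$. The left sides sum to $f(1)-g(1)$. ∎

### 5.2 Matching Negative Result

**Theorem 5.3.** *For all $T>0$ and $\varepsilon>0$ there is an instance in which, for all $\delta$ close to one, every PBE satisfies*
$$\mathrm{GFT}\le\Big(\frac1T+\theta e^T+\varepsilon\Big)\mathrm{OPT}_{\rm SB}.$$
*The same holds for the seller-offer game with $\theta=0$. In both cases, $\mathrm{OPT}_{\rm SB}$ can be replaced by the GFT of a fixed price.*

**Example.** Fix $a\in(0,1/2)$ and an integer $J\ge2$. The buyer is *high*, with value $1$, with probability $\eta=Ta/(1+Ta)$. Otherwise he is *low*, with value $a$.

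The seller has cost $0$ with weight $m=\sqrt J$. For $1\le j\le J$ she has cost $c_j=1-2^{-j}$ with weight $g_j$, where $g_1=2$ and $g_j=2^{j-1}$ for $j\ge2$. We call these $J$ types *costly*. Probabilities are proportional to weights, and we compute GFT with the unnormalized weights. The fixed price $c_J$ has GFT at least $\eta J/2$.

**Proof overview.** Almost all of the gains lie between the high buyer and the costly sellers, but the high buyer can capture very little of them. He is therefore tempted to wait for the zero-cost seller, and we show that this forces her to sell quickly and cheaply. She could imitate any costly seller instead, so the costly sellers must rarely trade.

Fix a PBE. Statements about equilibrium histories hold almost surely. Every type's continuation payoff is nonnegative, since it can pass and reject forever.

**Lemma 5.4.** *The low buyer never trades with a costly seller. The high buyer's total weighted payoff $A$ from costly sellers is at most $1$.*

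*Proof.* Suppose first that the posterior contains only the low buyer and costly sellers. Every trade has negative surplus, so all continuation payoffs are zero.

Suppose next only that the buyer is known to be low. An offer of his that a costly seller may accept is at least $1/2$. By skimming, the zero-cost seller accepts it, so a rejection leads to the first case. Such an offer gives him a negative payoff and is not made. Costly sellers therefore have continuation payoff zero.

Now consider any equilibrium history. An offer that the low buyer may accept is at most $a$ and is surely accepted by the high buyer. A rejection leads to the second case, so no costly seller makes such an offer. Finally, suppose the low buyer makes an offer that a costly seller may accept. He loses if it is accepted. If it is rejected, only costly sellers remain, and by what we just showed he cannot gain from them. So this offer is not made either, which proves the first claim.

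Let $x_j$ be the discounted trade probability of cost $c_j$ with the high buyer, and write her payoff as $\eta u_j$. She could imitate the next type, so $u_{j-1}\ge u_j+2^{-j}x_j$. Together with $u_J\ge0$, this gives $u_i\ge\sum_{j>i}2^{-j}x_j$. Hence
$$A=\sum_jg_j(2^{-j}x_j-u_j)\le\sum_j2^{-j}x_j\Big(g_j-\sum_{i<j}g_i\Big)=x_1\le1.\qquad∎$$

**Lemma 5.5.** *Let $y_0$ be the discounted trade probability of the zero-cost seller with the low buyer. Then*
$$1-y_0\le\xi e^T+(1-\delta),\qquad\text{where }\xi=1-\delta s+T\big(2(1-\delta)+1/m+a\big).$$

*Proof.* Group the periods into rounds $r=0,1,\dots$, each with discount factor $\delta$. Let $N$ be the round of trade, or $\infty$ if there is none. Let $\mathbb E_L$ and $\mathbb E_H$ denote expectations when the seller has cost $0$ and the buyer is low or high, respectively.

Let $aT_r$ be the posterior odds of high against low at the start of round $r$, so that $T_0=T$. By Bayes' rule, every nonnegative function $\varphi$ of the history at that time satisfies
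$$\mathbb E_L[T_r\varphi]\le T\,\mathbb E_H[\varphi],\tag{10}$$
with equality if $\varphi$ vanishes where $T_r=\infty$.

**Step 1: An inequality at each history.** Consider the start of a round at which both the zero-cost seller and the low buyer are in the posterior. We use the following continuation quantities:

- $x$ and $y$ are her discounted trade probabilities with the high and the low buyer;
- $R$ is the high buyer's expected discounted payment to her;
- $\alpha\ge0$ is the high buyer's expected payoff from costly sellers, divided by the posterior probability of cost $0$.

By Lemma 5.4, the low buyer trades only with her, so he pays her at most $ay$. The high buyer can imitate him, so $x-R+\alpha\ge(1-a)y$. If $\eta'$ is the posterior probability of high, her payoff is therefore at most
$$(1-\eta')ay+\eta'R\ \le\ ay+\eta'(x-y+\alpha).\tag{11}$$
By Lemma 2.3 her payoff is at least $\delta sa$. Thus $(\delta s-y)(1+aT_r)\le T_r(x-y+\alpha)$, which implies
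$$(1-y)+T_r(1-x)\le(1-\delta s)+T_r(1-y+\alpha+a).\tag{12}$$

**Step 2: Stopping times.** Take an integer $K>T$ and put $d=T/K$. For $1\le k\le K$, let $\tau_k$ be the first round $r\le N$ with $T_r\le kd$, or $\infty$ if there is none. Then $\tau_1\ge\dots\ge\tau_K=0$. Define
$$\ell_k=\mathbb E_L\big[(\delta^{\tau_k}-\delta^N)^+\big],\qquad H_k=T\,\mathbb E_H\big[(\delta^{\tau_k}-\delta^N)^+\big].$$

Multiply (12) at time $\tau_k$ by $\delta^{\tau_k}$ and take $\mathbb E_L$. The discount at trade lies between $\delta^{N+1}$ and $\delta^N$. The high buyer's realized payoff is nonnegative by Lemma 2.3, so $\mathbb E_H[\delta^{\tau_k}\alpha]\le A/m\le1/m$. Using the equality case of (10), we obtain
$$\ell_k+H_k\le kd\,\ell_k+1-\delta s+T(1-\delta+1/m+a).\tag{13}$$

**Step 3: The recursion.** By (10),
$$H_k\ge\sum_{r\ge1}(\delta^{r-1}-\delta^r)\,\mathbb E_L\big[T_r\,\mathbf 1\{\tau_k<r\le N\}\big].$$
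If $r\le N$ and $r<\tau_j$, then $T_r>jd$. Hence $T_r\ge d\sum_{j<k}\mathbf 1\{r<\tau_j\}$ for $r\le N$. The single round $r=\tau_j$ contributes at most $1-\delta$, so
$$H_k\ge d\sum_{j=1}^{k-1}\big(\ell_k-\ell_j-(1-\delta)\big).$$
Substituting into (13) gives
$$(1-d)\ell_k\le\xi+d\sum_{j<k}\ell_j.$$
By induction, $\ell_k\le\xi(1-d)^{-k}$. The quantity $\ell_K=\mathbb E_L[1-\delta^N]$ does not depend on $K$, and $1-y_0\le\ell_K+(1-\delta)$. Letting $K\to\infty$ proves the lemma. ∎

*Proof of Theorem 5.3.* By (11) at the start of the game, the zero-cost seller earns at most $a+\eta(1-y_0+1/m)$. By imitating cost $c_j$ she would earn at least $\eta c_jx_j$. Since $a/\eta=1/T+a$, every $j$ satisfies
$$c_jx_j\le Z:=\frac1T+a+(1-y_0)+\frac1m.$$
Using $x_j\le c_jx_j+2^{-j}$,
$$\mathrm{GFT}\le m(a+\eta)+\eta\sum_jg_j2^{-j}x_j\le m(a+\eta)+\eta+\eta\,\frac{J+1}2\,Z.$$
Divide by $\eta J/2$ and apply Lemma 5.5. As $\delta\to1$ we have $1-\delta s\to\theta$. If $a$ is small and $J$ is large, the limit of the resulting bound is below $1/T+\theta e^T+\varepsilon$.

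In the seller-offer game the same proof applies with $s=1$, and the cases involving buyer offers do not arise. ∎

*Proof of Theorem 3.1.* Taking $T=\Lambda-2\ln\Lambda$ in Theorem 5.3 gives the upper bound $(1+o(1))/\Lambda$.

For the lower bound, Theorems 4.1 and 5.1 and Lemma 5.2 give, for fixed $\varepsilon$ and $\mu$ and all small $\theta$,
$$\frac1{\rho(\beta)}\le\frac{\ln(1/(1-\mu))}{\mu}\cdot\frac{\Lambda+\varepsilon}{1-6\varepsilon}+\frac{\ln(1/\mu)}{(1-\mu)\beta^2}.$$
Divide by $\Lambda$, let $\theta\to0$, and then let $\varepsilon,\mu\to0$.

For $\theta$ bounded away from zero, Theorem 4.1 and Lemma 2.1 give a constant lower bound. The lower bounds were proved for $\liminf$ and $\mathrm{OPT}_{\rm FB}$, and the upper bound for $\limsup$ and $\mathrm{OPT}_{\rm SB}$. The variants follow. ∎

## 6 Bargaining with a Fixed Discount Factor

In our positive results, the required patience depends on the instance. This dependence cannot be removed.

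**Theorem 6.1.** *For all $\beta,\delta\in(0,1)$ and $\varepsilon>0$, there is a zero-value seller instance in which every PBE obtains at most an $\varepsilon$ fraction of $\mathrm{OPT}_{\rm SB}=\mathrm{OPT}_{\rm FB}$.*

*Proof.* We use unnormalized values and weights. Put $\lambda=\delta_B(1-\delta_S)$ and fix $\zeta\in(0,1/2]$. The buyer has *small* values $2^{-i}$ with weights $2^i$, for $1\le i\le n$. He also has values $v_j=\zeta^{-j}$ with weight $1$ each, for $1\le j\le J$.

The small values have total surplus $n$ and monopoly revenue at most $2$. Their equilibrium outcomes form an incentive compatible and individually rational mechanism, so they pay at most $2$ in total (Myerson, 1981). Hence all values below $v_j$ together pay at most $4\zeta v_j$.

Fix $v=v_j$, and call a price *cheap* if it is below $\lambda v/4$. At any history, let $\mu$ be the posterior probability of values at least $v$. By Lemma 2.3, prices are nonnegative, and the seller can secure $\lambda v\mu$ whether she is proposing or responding. A cheap trade can occur in two ways.

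- The seller accepts a cheap offer $p$. Then $p\ge\lambda v\mu$, so $\mu<1/4$. Values below $v$ pay $(1-\mu)p\ge\frac34\lambda v\mu$ at this history.
- The seller makes her first cheap offer. All values at least $v$ accept it. For her to earn $\lambda v\mu$, lower values must pay at least $\frac34\lambda v\mu$ from this history onward.

Summing over histories, the discounted probability that $v$ trades cheaply is at most $2\cdot\frac43\cdot4\zeta/\lambda\le11\zeta/\lambda$.

Let $x(\cdot)$ denote the discounted trade probability. The payoff of $v$ is then at most $v[(1-\lambda/4)x(v)+3\zeta]$. Imitating a lower value $v'$ earns at least $x(v')(v-v')\ge v[x(v')-\zeta]$. Therefore
$$x(v')\le(1-\lambda/4)\,x(v)+4\zeta.$$
Iterating, every small value has $x\le(1-\lambda/4)^J+4J\zeta$. So
$$\frac{\mathrm{GFT}}{\mathrm{OPT}_{\rm FB}}\le(1-\lambda/4)^J+4J\zeta+\frac1n\sum_jv_j.$$
Choose $J$ large, then $\zeta$ small, then $n$ large. ∎

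## 7 Conclusion and Future Directions

With full information, bargaining power only divides the gains. With private information, it also determines how much of them can be realized. Patient traders can guarantee a constant fraction of the first best without any designer exactly when the power of each is bounded away from zero.

Several questions remain. First, we have shown $\rho(1/2)\ge1/(4e)$, and it is open whether symmetric bargaining matches the $1/2$ that mechanisms achieve. Second, our constructions use finite supports to turn strict limiting inequalities into exact equilibria, so continuous priors need a further argument. Third, the constructions rely on optimistic beliefs after deviations, and it would be useful to know which refinements preserve a constant guarantee. Finally, our equilibria need not be KS-fair. One may ask whether the symmetric game always has an equilibrium that is both KS-fair and approximately efficient.

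## References

- Ausubel, L., Cramton, P. and Deneckere, R. (2002). Bargaining with incomplete information. *Handbook of Game Theory*, vol. 3.
- Ausubel, L. and Deneckere, R. (1989). Reputation in bargaining and durable goods monopoly. *Econometrica* 57.
- Ausubel, L. and Deneckere, R. (1992). Durable goods monopoly with incomplete information. *Review of Economic Studies* 59.
- Ausubel, L. and Deneckere, R. (1993). Efficient sequential bargaining. *Review of Economic Studies* 60.
- Babaioff, M., Chen, S., Chen, Z. and Feng, Y. (2026). Pareto-efficient multi-buyer mechanisms: characterization, fairness and welfare. arXiv:2602.11967.
- Babaioff, M., Feng, Y. and Manaker Morag, N. (2025). On the efficiency of fair and truthful trade mechanisms. arXiv preprint.
- Bei, X., Wu, W. and Zhou, S. (2026). The power of simple mechanisms: a tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997.
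- Bergemann, D., Cai, Y., Wang, K., Wu, J. and Xu, R. (2026). Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489.
- Brustle, J., Cai, Y., Wu, F. and Zhao, M. (2017). Approximating gains from trade in two-sided markets via simple mechanisms. *EC*.
- Chatterjee, K. and Samuelson, L. (1987). Bargaining with two-sided incomplete information: an infinite horizon model with alternating offers. *Review of Economic Studies* 54.
- Cho, I.-K. (1990). Uncertainty and delay in bargaining. *Review of Economic Studies* 57.
- Cramton, P. (1984). Bargaining with incomplete information: an infinite-horizon model with two-sided uncertainty. *Review of Economic Studies* 51.
- Cramton, P. (1992). Strategic delay in bargaining with two-sided uncertainty. *Review of Economic Studies* 59.
- Deng, Y., Mao, J., Sivan, B. and Wang, K. (2022). Approximately efficient bilateral trade. *STOC*.
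- Fudenberg, D., Levine, D. and Tirole, J. (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In *Game-Theoretic Models of Bargaining*.
- Grossman, S. and Perry, M. (1986). Sequential bargaining under asymmetric information. *Journal of Economic Theory* 39.
- Gul, F., Sonnenschein, H. and Wilson, R. (1986). Foundations of dynamic monopoly and the Coase conjecture. *Journal of Economic Theory* 39.
- Liu, Z., Qin, Y., Ren, Z. and Wang, Z. (2026). Second-best bilateral trade is 1/2 efficient. arXiv:2606.03849.
- Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.
- Myerson, R. and Satterthwaite, M. (1983). Efficient mechanisms for bilateral trading. *Journal of Economic Theory* 29.
- Rubinstein, A. (1982). Perfect equilibrium in a bargaining model. *Econometrica* 50.
- Rubinstein, A. (1985). Choice of conjectures in a bargaining game with incomplete information. In *Game-Theoretic Models of Bargaining*.

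## Appendix A: Omitted Proof for Lemma 3.2

The belief about the seller stays at cost $0$ after every history. Assume first that $F'$ has no idle types, and let $f$ be the mass of $v'$.

**Step 1: A value function.** Let $w:[0,1]\to[v',1]$ be the nondecreasing, right-continuous quantile function of $F'$. Think of the buyer as having a uniform rank $z$ and value $w(z)$. Define $W$ by
$$W(z)=\max_{t\in[0,1]}\big\{(1-\delta_S)(1-t)\,w(tz)+\delta W(tz)\big\}.\tag{14}$$
The right side is a contraction on the bounded, nondecreasing, upper semicontinuous functions. So $W$ exists and belongs to this class, and $W(0)=sv'$.

Since $W>0$, every maximizer has $t<1$. Keeping $tz$ fixed while slightly decreasing $z$ shows that $W$ is left-continuous. Hence $W$ is continuous.

Unroll (14) along an optimal sequence $z_0\ge z_1\ge\cdots$. The terms with $z_{i+1}<f$ sum to at most $sv'$. Each other term is at most $(1-\delta_S)\ln(z_i/z_{i+1})$. Therefore
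$$W(z)\le sv'+(1-\delta_S)\ln(1/f)=\beta v'+o(1).\tag{15}$$
If $v'=1$, then $W\equiv s$. In all cases, $W\le\min\{s,v'\}$ for $\delta$ close to one.

Put $P(z)=(1-\delta_S)w(z)+\delta W(z)$. This function is nondecreasing and right-continuous, and $W\le P\le\beta v'+o(1)$.

**Step 2: Strategies.** In state $z$, the ranks in $[0,z)$ remain. The initial state is $1$, and state $0$ represents the belief that the value is $v'$.

- After a seller offer $p$, let $z'$ be the least $\zeta\le z$ with $P(\zeta)\ge p$, or $z$ if there is none. Ranks in $[z',z)$ accept, and the new state is $z'$. In state $0$, value $v'$ accepts exactly when $p\le P(0)$.
- At his turn, the buyer offers $\delta_BW(z)$, and the zero-cost seller accepts. A rejection leaves the state unchanged.
- At her turn, the zero-cost seller offers $P(tz)$, where $t$ is the least maximizer in (14).
- After any other buyer offer, the buyer is permanently believed to have value $1$. The full-information equilibrium for $(c,v)=(0,1)$ is then played.

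Values in the support of $F'$ never trade above $\max P$, as the lemma requires.

**Step 3: Optimality.** A buyer who deviates at his turn faces prices of at least $\delta_Bs\ge\delta_BW(z)$, so he does not gain.

When responding, he prefers to accept exactly when $p\le(1-\delta_S)v+\delta W(z')$. This holds for the accepting ranks, because $p\le P(z')$. For a rejecting rank, we have $(1-\delta_S)v+\delta W(\zeta)\le P(\zeta)<p$ for all $\zeta$ just below $z'$. Continuity of $W$ then shows that rejection is optimal.

In a state $z>0$, an offer $p$ with cutoff $tz$ gives the zero-cost seller $(1-t)p+t\delta W(tz)$. This is at most the expression in (14), with equality when $p=P(tz)$. For the least maximizer, the offer $P(tz)$ does induce the cutoff $tz$. Otherwise $P$, and hence both $w$ and $W$, would be constant just to its left, and a smaller $t$ would also be a maximizer.

Her value at her own turn is thus $W(z)$, which is also immediate in state $0$. Accepting $\delta_BW(z)$ is therefore optimal. The one-shot deviation principle completes the verification for the types in the supports.

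**Step 4: Types of probability zero.** These types only need to have best responses. This is clear in the full-information continuation. It is also clear for buyer types, whose only relevant choices at their turn are offering $\delta_BW(z)$, offering $\delta_Bs$, and never trading.

For a seller of cost $c$, relax her problem by allowing any cutoff $z'\le z$ at the price $P(z')$. Measured in unnormalized buyer mass, this is a discounted dynamic program with compact action sets, continuous transitions and upper semicontinuous rewards. It has an optimal policy.

A cutoff $z'<z$ fails to be induced by its price only if $P$ is constant on a maximal interval $[\zeta,z']$ with $\zeta<z'$. All later prices are at most $P(z')$. If $P(z')\ge c$, she loses nothing by using the cutoff $\zeta$, since she can sell to the lower ranks exactly as before. If $P(z')<c$, she loses nothing by never selling. The relaxed optimum is therefore attained in the game.

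**Step 5: Idle types.** If $F'$ has idle types, apply the construction to its active part. Idle buyers accept only prices at most their value, and pass at their turn.

Once the buyer is believed to be idle, the zero-cost seller follows her full-information strategy against value $1$. Any buyer offer other than a pass moves the belief to value $1$, so this strategy is optimal for her. An active buyer who imitates an idle one faces the same prices as after a deviation, and does not gain. The seller's payoff from any positive offer is multiplied by the probability that the buyer is active, so her optimal offer is unchanged. Idle buyers never trade at a positive price. ∎
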